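\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[french, english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,left=0.9in,right=0.9in,top=1in,bottom=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\HH}{\mathbb{H}^4}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Symmetries of hyperbolic 4-manifolds\\ from products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
Nous donnons une preuve courte d'un th\'eor\`eme de Kolpakov et Slavich : tout groupe fini $G$ est le groupe d'isom\'etries d'une $4$-vari\'et\'e hyperbolique arithm\'etique non compacte de volume fini, orientable ou non. On l'obtient en recollant des copies du $24$-cellules id\'eal selon un produit de trois graphes.

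Son volume est major\'e par un multiple universel du produit de l'ordre de $G$ par son rang, ce qui est optimal. Nous minorons aussi le nombre de ces vari\'et\'es.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
We give a short proof of a theorem of Kolpakov and Slavich: every finite group $G$ is the isometry group of a non-compact finite-volume arithmetic hyperbolic $4$-manifold, which may be taken orientable or non-orientable. It is obtained by glueing copies of the ideal $24$-cell along a product of three graphs.

Its volume is at most a universal constant times the order of $G$ times the rank of $G$, which is optimal. We also bound the number of such manifolds from below.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we realise each finite group as the isometry group of an explicit arithmetic hyperbolic $4$-manifold, by an elementary argument. Hyperbolic manifolds are assumed to be connected, complete and of finite volume. The realisation problem was solved by L.~Greenberg \cite{Gr} in dimension two, by S.~Kojima \cite{Ko} in dimension three, and by M.~Belolipetsky and A.~Lubotzky \cite{BL} in all dimensions, following work of D.~Long and A.~Reid \cite{LR} on the trivial group. The manifolds of \cite{BL} are non-arithmetic, and are found by counting subgroups.

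Explicit arithmetic examples in dimension four, with a volume bound, are due to A.~Kolpakov and L.~Slavich \cite{KS}. Their proof involves a classification of cusp monodromies, a computer search in certain lattices, and several auxiliary simplicial complexes. Recently, M.~Belolipetsky and T.~Cheetham-West \cite{BCW} obtained arithmetic examples in every dimension, compact or not. Their proof is non-constructive, and rests on subgroup growth, strong approximation and the classification of maximal arithmetic subgroups.

We stay in dimension four, and need only the basic facts on reflection groups. We prove the following statements, which contain Theorems 1.1--1.4 of \cite{KS}.

\begin{teo}\label{teo:nonor}
Every finite group $G$ is isomorphic to $\Isom M$ for some non-orientable, non-compact, arithmetic hyperbolic $4$-manifold $M$.
\end{teo}

\begin{teo}\label{teo:or}
For every finite group $G$ there is an orientable, non-compact, arithmetic hyperbolic $4$-manifold $M$ with $\Isom M=\Isom^+M\cong G$.
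\end{teo}

The manifolds arise as regular coverings, so that we also get:

\begin{teo}\label{teo:free}
In both cases the action of $G$ is free, and $M/G$ has no non-trivial isometry.
\end{teo}

Throughout, $n$ is the order of $G$ and $m$ is its rank, the least size of a non-empty generating set. The volume bound of \cite{KS} is $C\cdot n\cdot m^2$. Ours is linear in $m$, and optimal up to a constant factor (Corollary~\ref{cor:optimal}).

\begin{teo}\label{teo:vol}
In both cases $\Vol M\leq \frac{800\pi^2}{3}\cdot n\cdot (m+4)$.
\end{teo}

The paper is organised as follows. In Sections~\ref{sec:cell} and~\ref{sec:block} we recall the ideal $24$-cell and label its facets. In Section~\ref{sec:manifolds} we associate a manifold with any three labelled trivalent graphs, and show that its isometry group is the product of their automorphism groups. In Section~\ref{sec:graphs} we write down the graphs.

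The general plan, to recover horospheres from the cusp shapes and then a tessellation from the horospheres by the convex hull of Epstein and Penner \cite{EP}, is that of \cite{KM,KS}; see \cite{CFMP} for a three-dimensional precursor. Glueing $24$-cells according to their three-colouring comes from \cite{KM}, and labelled graphs serve as glueing data in \cite{GL,KR}. What shortens the proof is the use of a product of three graphs, one for each colour, together with our labelling. The product makes every cusp section a rectangular torus. The labelling makes its shortest side always the same, and also destroys the symmetries of the $24$-cell.

Finally, let $\rho_G(V)$ be the number of isometry classes of hyperbolic $4$-manifolds with isometry group isomorphic to $G$ and volume at most $V$. The same construction gives super-exponential growth:

\begin{teo}\label{teo:count}
There is a constant $C>1$ such that, for every finite group $G$ and all $V\geq V_0(G)$, we have $\rho_G(V)\geq C^{\,(V/n)\log V}$.
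\end{teo}

In \cite[Theorem 1.5]{KS} this is stated with the exponent $V\log V$ and with $C$ independent of $G$. In that form it cannot hold: Appendix~A, which is not used elsewhere, shows that the factor $1/n$ is necessary.

\section{The 24-cell}\label{sec:cell}

We begin by describing the ideal $24$-cell in coordinates which make its reflection group integral. Endow $\mathbb{R}\times\mathbb{R}^4$ with the Lorentzian form
\[
\langle (s,x),(t,y)\rangle=\tfrac12\,x\cdot y-st,
\]
and call $h(s,x)=s$ the \emph{height}. The space $\HH$ consists of the vectors $q$ with $\langle q,q\rangle=-1$ and $h(q)>0$, and its isometries are linear maps. Note that $o=(1,0)$ is the only point of $\HH$ of height at most $1$. Put
\[
A=\{v\in\Z^4 \mid v\cdot v=2\},\qquad U=\{u\in\Z^4\mid u\cdot u=4\}.
\]
The convex hull of $A$ is the regular Euclidean $24$-cell $\{x \mid x\cdot u\leq 2 \text{ for all } u\in U\}$.

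\begin{defn}
The \emph{ideal $24$-cell} $\calC$ is the set of points of $\HH$ which are non-negative linear combinations of the light-like vectors $(1,v)$, $v\in A$.
\end{defn}

Its volume is $4\pi^2/3$, see \cite{RT}. Its facets are indexed by $u\in U$. The facet $u$ has unit normal $(1,u)$, and contains the ideal vertex $v\in A$ exactly when $u\cdot v=2$. As in \cite{KM}, we give \emph{colour} $1$ to the eight vectors $\pm2e_i$, and colour $2$ or $3$ to $(\pm1,\pm1,\pm1,\pm1)$ according as the number of minus signs is even or odd. From $\langle(1,u),(1,u')\rangle=\frac12u\cdot u'-1$ one reads off that:
\begin{enumerate}
\item two facets which meet in $\HH$ are orthogonal and have different colours;
\item each vertex figure is a cube, whose three pairs of opposite faces have colours $1$, $2$, $3$.
\end{enumerate}

Let $W$ be the group generated by the reflections $r_u$ in the facets. We use the following standard facts, see \cite{Vi}. The group $W$ is discrete, with fundamental domain $\calC$. Its defining relations say that $r_u^2=1$, and that reflections in adjacent facets commute. The stabiliser of a point or an ideal vertex of $\calC$ is generated by the reflections in the facets containing it. Every parabolic fixed point of $W$ is $W$-equivalent to a vertex of $\calC$.

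Since $r_u(s,x)=(s,x)-(x\cdot u-2s)\,(1,u)$, the lattice $W$ lies in the discrete group of integral isometries of our form. It therefore has finite index there, and is arithmetic. Let
\[
\calL=\{\,w(1,v) \mid w\in W,\ v\in A\,\}.
\]
The next lemma is the only instance of the convex hull argument of \cite{EP} that we need.

\begin{lemma}\label{lem:hull}
If an isometry $g$ of $\HH$ preserves $\calL$, then $g=w\theta$, where $w\in W$ and $\theta\in \mathrm{O}(4)$ is a symmetry of $\calC$.
\end{lemma}

\begin{proof}
The vectors of $\calL$ are integral, light-like and of positive height. So their height is at least $1$, and those of height $1$ are exactly the $(1,v)$, $v\in A$. Choose $w\in W$ such that $\theta=w^{-1}g$ sends $o$ into $\calC$, and write $\theta o=\sum_v\lambda_v\,(1,v)$ with $\lambda_v\geq0$. As $\theta$ preserves $\calL$,
\[
1=h(o)=\sum_v\lambda_v\,h\big(\theta^{-1}(1,v)\big)\geq\sum_v\lambda_v=h(\theta o).
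\]
Hence $\theta o=o$. Thus $\theta$ preserves the height, and permutes the vectors $(1,v)$.
\end{proof}

\section{The building block}\label{sec:block}

Our building block is a single copy of $\calC$, in which each facet carries, besides its colour, one of the \emph{labels} $a$, $b$, $c$. Six facets, called \emph{special}, are labelled as follows:
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
colour & label $a$ & label $b$\\ \hline
$1$ & $a_1=(2,0,0,0)$ & $b_1=(0,2,0,0)$\\
$2$ & $a_2=(-1,-1,1,1)$ & $b_2=(-1,-1,-1,-1)$\\
$3$ & $a_3=(1,1,1,-1)$ & $b_3=(1,-1,1,1)$\\ \hline
\end{tabular}
\end{center}
The remaining six facets of each colour are labelled $c$.

\begin{lemma}\label{lem:labels}
The labelling has the following properties:
\begin{enumerate}
\item each vertex of $\calC$ lies on two facets which have the same colour and are both labelled $c$;
\item the only element of $\mathrm{O}(4)$ permuting the six special vectors is the identity.
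\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vertex $v$ on $a_1$ or $b_1$ has $v_1=1$ or $v_2=1$, while a vertex on $a_2$ or $b_2$ has $v_1,v_2\leq0$. So, for colour $1$ or for colour $2$, neither of the two facets at $v$ is special.

(2) Join two special vectors if their scalar product is positive. We obtain the path
\[
b_1 \;\text{---}\; a_3 \;\text{---}\; a_1 \;\text{---}\; b_3 \;\text{---}\; a_2
\]
and the isolated point $b_2$. An orthogonal map permuting the six vectors thus fixes $b_2$. It cannot reverse the path, since $b_2\cdot a_2=0\neq b_2\cdot b_1$. So it fixes all six vectors, and these span $\mathbb{R}^4$.
\end{proof}

\section{Hyperbolic 4-manifolds from graphs}\label{sec:manifolds}

We now build a manifold out of three graphs, and compute its isometry group.

\begin{defn}
A \emph{labelled graph} is a finite set $Y$ with three distinct fixed-point-free involutions $a,b,c$ which generate a transitive group. \emph{Isomorphisms} are bijections commuting with $a$, $b$ and $c$.
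\end{defn}

We picture $Y$ as a connected trivalent graph, in which $y$ is joined to $ay$, $by$ and $cy$. Given labelled graphs $Y_1,Y_2,Y_3$, put $X=Y_1\times Y_2\times Y_3$. If the facet $u$ has colour $i$, let $r_u$ act on the $i$-th coordinate of $X$ by the label of $u$, leaving the other two coordinates unchanged. Adjacent facets have different colours, so this defines an action of $W$. It is transitive, since each colour occurs with each label. Let $\Gamma$ be the stabiliser of a point of $X$, and set
\[
M(Y_1,Y_2,Y_3)=\Gamma\backslash\HH .
\]
In other words, we take a copy of $\calC$ for each $x\in X$, and glue the copies $x$ and $r_ux$ along the facet $u$ by the identity.

\begin{prop}\label{prop:manifold}
The space $M(Y_1,Y_2,Y_3)$ is a non-compact arithmetic hyperbolic $4$-manifold of volume $\frac{4\pi^2}{3}\,|Y_1|\,|Y_2|\,|Y_3|$. It is orientable if and only if the three graphs are bipartite.
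\end{prop}

\begin{proof}
A non-trivial element of finite order in $W$ fixes a point of $\HH$, so it is conjugate to a non-empty product of generators of distinct colours. Such a product moves every point of $X$. Thus $\Gamma$ is torsion-free, and it has index $|X|$ in the non-cocompact arithmetic lattice $W$. It contains a word of odd length in the $r_u$ exactly when some $Y_i$ has a closed walk of odd length.
\end{proof}

\subsection{The cusp shape}

With a light-like vector $p$ of positive height we associate the horosphere
\[
H_p=\{q\in\HH\mid\langle q,p\rangle=-\kappa\}.
\]
Here $\kappa>0$ is fixed so that, for $v\in A$, the hyperplanes of the six facets at $v$ cut a unit cube out of $H_{(1,v)}$. By regularity of $\calC$, the same $\kappa$ works for all $v$. The next statement shows that $\Gamma$ alone determines $\calL$.

\begin{prop}\label{prop:cusp}
The vector $p$ belongs to $\calL$ if and only if its stabiliser in $\Gamma$ acts on $H_p$ as a non-trivial group of translations, whose shortest non-zero translation has length $2$.
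\end{prop}

\begin{proof}
Let $p\in\calL$. Conjugating $\Gamma$ in $W$ only changes the chosen point $(y_1,y_2,y_3)\in X$, so we may assume that $p=(1,v)$. The stabiliser of $p$ in $W$ acts on $H_p$ as the reflection group $D_1\times D_2\times D_3$ of a unit cube. Here $D_i$ is the infinite dihedral group generated by the two reflections of colour $i$, and it acts on $X$ through the factor $Y_i$ only. So the stabiliser of $p$ in $\Gamma$ is $T_1\times T_2\times T_3$, where $T_i$ is the stabiliser of $y_i$ in $D_i$.

Every reflection in $D_i$ is conjugate to a generator, and thus has no fixed point in $Y_i$. Therefore $T_i$ consists of translations by even integers along the $i$-th axis. By Lemma~\ref{lem:labels}(1), for some $i$ both generators of $D_i$ act as $c$. Their product then lies in $T_i$, and is a translation of length $2$.

Conversely, a vector with the stated property represents a parabolic fixed point of $W$, so it equals $tp$ with $p\in\calL$ and $t>0$. Translation lengths on $H_{tp}$ are $1/t$ times those on $H_p$, whence $t=1$.
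\end{proof}

\begin{teo}\label{teo:isom}
We have $\Isom M(Y_1,Y_2,Y_3)\cong\Aut Y_1\times\Aut Y_2\times\Aut Y_3$. Moreover, if $M(Y_1,Y_2,Y_3)$ and $M(Y_1',Y_2',Y_3')$ are isometric, then $Y_i\cong Y_i'$ for each $i$.
\end{teo}

\begin{proof}
Let $X,\Gamma$ and $X',\Gamma'$ correspond to the two triples. An isometry between the manifolds lifts to an isometry $g$ of $\HH$ with $g\Gamma g^{-1}=\Gamma'$. We claim that $g\in W$.

By Proposition~\ref{prop:cusp}, $g$ preserves $\calL$, so $g=w\theta$ as in Lemma~\ref{lem:hull}. Since $\theta r_u\theta^{-1}=r_{\theta u}$, the isometry $g$ normalises $W$. The kernel $K$ of the action on $X$ is the largest normal subgroup of $W$ contained in $\Gamma$, and similarly for the kernel $K'$ of the action on $X'$. Hence $gKg^{-1}=K'$, and so $\theta K\theta^{-1}=w^{-1}K'w=K'$. Now $r_ur_{u'}\in K$ if and only if $u$ and $u'$ have the same colour and the same label, and the same holds for $K'$. The special facets are precisely those which share their colour and label with no other facet. Thus $\theta$ permutes them, and $\theta=1$ by Lemma~\ref{lem:labels}(2). This proves the claim.

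Consequently, if the manifolds are isometric, then $\Gamma$ and $\Gamma'$ are conjugate in $W$, and there is a $W$-equivariant bijection $X\to X'$. Also, the isometry group of $\Gamma\backslash\HH$ is $N_W(\Gamma)/\Gamma$, which is isomorphic to the group of $W$-equivariant permutations of $X$. Finally, the $i$-th coordinate of an equivariant bijection $X\to X'$ is invariant under the generators of the other two colours, so it depends only on $y_i$. Hence the equivariant bijections are exactly the products of three isomorphisms $Y_i\to Y_i'$.
\end{proof}

\section{Symmetries of a graph}\label{sec:graphs}

It remains to produce small labelled graphs with a given automorphism group. This is a labelled version of Frucht's theorem \cite{Fr}, which we prove by the usual voltage construction \cite{GT} over a circle with chords.

\subsection{Constructing a graph}

Let $j\geq1$ and $N=4j+6$. On $\Z/N$, let $a$ exchange $2k$ with $2k+1$, and let $b$ exchange $2k-1$ with $2k$, for all $k$. Choose a bijection
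\[
\sigma\colon I=\{5,\dots,2j+4\}\longrightarrow\{2j+6,\dots,4j+5\},
\]
and let $c$ exchange the ends of each of the chords
\[
\{0,1\},\qquad\{3,4\},\qquad\{2,\,2j+5\},\qquad\{i,\sigma(i)\}\quad(i\in I).
\]
Only the first two chords join consecutive points.

Now suppose that $2j\geq m$, and fix elements $s_i$, $i\in I$, which generate $G$ (repetitions are allowed). Define $Y(G,\sigma)=\Z/N\times G$. The involutions $a,b,c$ act on the first coordinate as above and leave the second one unchanged, except that $c$ exchanges
\[
(i,g)\longleftrightarrow(\sigma(i),\,g s_i)\qquad\text{for } i\in I,\ g\in G.
\]
The orbits of $\langle a,b\rangle$ are the circles $\Z/N\times\{g\}$, and $c$ links them as in a Cayley graph of $G$. So $Y(G,\sigma)$ is a labelled graph, on which $G$ acts by left multiplication. It is bipartite if $\sigma$ reverses parity, and there are $(j!)^2$ such bijections $\sigma$.

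\begin{prop}\label{prop:graph}
We have $\Aut Y(G,\sigma)=G$. Moreover, if $Y(G,\sigma)\cong Y(G,\sigma')$, then $\sigma=\sigma'$.
\end{prop}

\begin{proof}
Call a vertex $y$ \emph{marked} if $ay=cy$ and $bz=cz$, where $z=aby$. The first equation holds exactly when $y$ lies over $0$ or $1$, and the second exactly when $z$ lies over $3$ or $4$. As $ab(1)=3$ and $ab(0)=N-2\geq 8$, the marked vertices are the $(1,g)$, $g\in G$.

An isomorphism $Y(G,\sigma)\to Y(G,\sigma')$ preserves marked vertices, so after composing with an element of $G$ it fixes $(1,e)$. It commutes with $a$ and $b$, hence is the identity on $\Z/N\times\{e\}$. It commutes with $c$, hence $\sigma=\sigma'$. Lastly, an automorphism which fixes a vertex is trivial, by transitivity.
\end{proof}

Taking the trivial group and $j=1$, we get two labelled graphs on ten vertices without non-trivial automorphisms. The graph $Z^+$, with chords $\{5,8\}$ and $\{6,9\}$, is bipartite. The graph $Z^-$, with chords $\{5,9\}$ and $\{6,8\}$, contains the triangle $6,7,8$ and is not.

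\begin{proof}[Proof of Theorems~\ref{teo:nonor}--\ref{teo:vol}]
Let $j=\lceil m/2\rceil$, let $\sigma$ reverse parity, and put
\[
M^{\pm}=M\big(Z^{\pm},Z^+,Y(G,\sigma)\big),\qquad \overline{M}{}^{\pm}=M\big(Z^{\pm},Z^+,Y(\{e\},\sigma)\big).
\]
By Theorem~\ref{teo:isom} and Proposition~\ref{prop:graph}, $\Isom M^\pm\cong G$ and $\Isom\overline{M}{}^{\pm}$ is trivial. By Proposition~\ref{prop:manifold}, these manifolds are non-compact and arithmetic, they are orientable for the sign $+$ and non-orientable for the sign $-$, and
\begin{equation}\label{eq:vol}
\Vol M^\pm=\frac{400\pi^2}{3}\, n\,(4j+6).
\end{equation}
Since $4j+6\leq 2m+8$, this gives the volume bound.

The projection $Y(G,\sigma)\to Y(\{e\},\sigma)$ commutes with $a,b,c$, and $G$ acts simply transitively on its fibres. It therefore induces a regular covering of manifolds $M^\pm\to\overline{M}{}^{\pm}$ of degree $n$. Its $n$ deck transformations exhaust $\Isom M^\pm$. So $G$ acts freely with quotient $\overline{M}{}^{\pm}$, and it preserves the orientation of $M^+$ because $\overline{M}{}^+$ is orientable.
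\end{proof}

Following \cite{BL,KS}, let $f(4,G)$ be the least volume of a hyperbolic $4$-manifold with isometry group $G$; as in \cite{KS}, cusps are allowed.

\begin{cor}\label{cor:optimal}
There are constants $C_1,C_2>0$, independent of $G$, such that
\[
C_1\cdot n\cdot m\leq f(4,G)\leq C_2\cdot n\cdot m .
\]
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{teo:vol}. By \cite[Theorem 1.1]{Ge}, there is a constant $C_0$ such that the rank of any lattice in $\Isom^+\HH$ is at most $C_0$ times its covolume. If $\Isom M\cong G$, the lifts of the isometries of $M$ form a lattice $\Lambda$ of covolume $\Vol M/n$ which maps onto $G$. Its orientation-preserving subgroup $\Lambda^+$ has index at most two, so $m\leq 2\,\mathrm{rank}\,\Lambda^+\leq 4C_0\Vol M/n$.
\end{proof}

\subsection{Manifolds with given symmetries}

To obtain many manifolds, we let $\sigma$ vary.

\begin{proof}[Proof of Theorem~\ref{teo:count}]
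Let $j=\lfloor V/(10^4n)\rfloor$, with $V$ so large that $j\geq\max(2,m)$. Each of the $(j!)^2$ parity-reversing bijections $\sigma$ gives a manifold $M^+$ as above, with isometry group $G$. By \eqref{eq:vol}, its volume is at most $10^4nj\leq V$. These manifolds are pairwise non-isometric, by Theorem~\ref{teo:isom} and Proposition~\ref{prop:graph}. As $V\to\infty$ with $G$ fixed, the ratio of $\log\big((j!)^2\big)$ to $(V/n)\log V$ tends to $2\cdot10^{-4}$. So $C=\exp(10^{-4})$ works.
\end{proof}

\section{Appendix A}

Here we show that the exponent in Theorem~\ref{teo:count} has to depend on $n$. The proof is an equivariant version of the nerve argument of \cite{BGLM}.

\begin{prop}
There is a constant $B$ such that, for every group $G=(\Z/2)^k$ and all $V\geq V_0(G)$, we have $\log\rho_G(V)\leq B\,(V/n)\log V$.
\end{prop}

\begin{proof}
Let $\Isom M=G$ and $\Vol M\leq V$. Denote by $M_t$ the set of points of injectivity radius at least $t$. By the thick-thin decomposition in dimension four, there is a universal $\varepsilon>0$ such that, for $0<t\leq2\varepsilon$, the set $M_t$ is compact and connected and $\pi_1M_t\to\pi_1M$ is an isomorphism. Put $\delta=\varepsilon/10$.

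For $x\in M_\varepsilon$, at most $16$ elements of $G$ move $x$ by at most $4\delta$. Indeed, lift them to isometries moving a fixed lift $\tilde x$ by at most $4\delta$. The squares and commutators of these lifts are deck transformations which move $\tilde x$ by less than $2\varepsilon$, so they are trivial. The lifts thus generate a finite abelian group of exponent at most two. It embeds in $\mathrm{O}(4)$, and so has order at most $16$.

Let $S\subset M_\varepsilon$ be the union of a maximal family of $G$-orbits at pairwise distances at least $\delta$. The open $\delta/2$-balls about points of different orbits are disjoint. For $x\in S$, a ball of radius $2\delta$ contains $gx$ for at most $16$ elements $g$. Comparing volumes, we find universal constants $B_1$ and $D$ such that $S$ consists of at most $B_1V/n$ orbits, and each point of $S$ is within $2\delta$ of at most $D$ others.

Let $O$ be the union of the open $\delta$-balls centred in $S$, and let $O_0$ be the union of those which meet $M_{2\varepsilon}$. Both sets are connected, and $M_{2\varepsilon}\subset O_0\subset M_\varepsilon\subset O$. Hence $\pi_1O_0\to\pi_1M_\varepsilon$ is onto and $\pi_1M_\varepsilon\to\pi_1O$ is injective, so the image of $\pi_1O_0\to\pi_1O$ is isomorphic to $\pi_1M$. Non-empty intersections of our balls are convex. By the nerve theorem, this image is isomorphic to that of $\pi_1\calN_0\to\pi_1\calN$, where $\calN_0\subset\calN$ are the nerves of the two families. By Mostow--Prasad rigidity, $M$ is therefore determined by the $2$-skeleton of $\calN$ and the vertex set of $\calN_0$.

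We count these data, allowing the implied constants to depend on $G$. Up to isomorphism there are $e^{O(V)}$ possible $G$-sets $S$. The edges of $\calN$ are determined by the neighbours of one vertex in each orbit, which leaves at most $(B_1V+1)^{DB_1V/n}$ choices. Given the edges, there are $e^{O(V)}$ choices for the triangles and for the vertices of $\calN_0$, since the valence is at most $D$. Thus $\log\rho_G(V)\leq DB_1(V/n)\log V+O(V)$, and $B=2DB_1$ works.
\end{proof}

In particular, for any $C>1$ the inequality $\rho_G(V)\geq C^{\,V\log V}$ fails for all large $V$ as soon as $G=(\Z/2)^k$ with $2^k>B/\log C$.

\end{document}
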